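\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\SI}{S^n_{\infty}}
\newcommand{\BHH}{{\mathbf H}^{n+1}}
\newcommand{\BH}{{\mathbf H}^3}
\newcommand{\BR}{\mathbf R}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{CMC Foliations of Hyperbolic Space with Rough Asymptotic Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary of a star shaped domain in $\SI$, with no smoothness or continuity assumed,
spans a foliation of $\BHH$ by smooth minimizing hypersurfaces of constant mean curvature. An example shows
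that a continuum of leaves may be forced to have the same mean curvature. For $n\le 6$ we also prove that a
connected Lipschitz hypersurface of $\SI$ spans a constant mean curvature foliation if and only if it spans
a unique $H$-hypersurface for a dense set of $H\in(-1,1)$. The foliation is then unique and real analytic.
\end{abstract}

\maketitle

\section{Introduction}

We study the question of which sets $\Gamma\subset\SI$ are the common asymptotic boundary of the leaves of a
constant mean curvature (CMC) foliation of $\BHH$, $n\geq2$. Our standing assumption is only that $\Gamma$ has two
sides:
$$\SI=\Omega^-\sqcup\Gamma\sqcup\Omega^+,\qquad \Omega^\pm \text{ open and nonempty},\qquad
\partial\Omega^-=\partial\Omega^+=\Gamma .$$
A hypersurface \emph{spans} $\Gamma$ if it is asymptotic to $\Gamma$ and separates $\Omega^-$ from $\Omega^+$.

The asymptotic Plateau problem was solved by Anderson \cite{An} for $H=0$, and by Tonegawa \cite{To} and
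Alencar--Rosenberg \cite{AR} for $|H|<1$. Uniqueness for star shaped data goes back to Hardt--Lin \cite{HL}.
Guan--Spruck \cite{GS} proved it for $|H|<1$ when $\Gamma$ is the radial graph of a continuous function; see also
\cite{DS}. Continuous graphs along other Killing fields were treated by Casteras--Ripoll \cite{CR} and
Ripoll--Telichevesky \cite{RT}.

Chopp and Velling \cite{CV} examined numerically whether the solutions fit together into a foliation.
Coskunuzer \cite{Co} proved that they do when $\Gamma$ bounds a star shaped $C^{1,1}$ domain, and when $\Gamma$ is
$C^{2,\alpha}$ and spans a unique $H$-hypersurface for every $H$. Later Choudhury, Mazzoli and Seppi \cite{CMS} foliated
the quasi-Fuchsian manifolds near the Fuchsian locus. In all these results the foliation comes with a uniqueness
statement. Our first theorem removes the regularity hypothesis from the star shaped case, including the continuity of
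the radial function, and it holds even where uniqueness fails.

\medskip
\noindent\textbf{Theorem \ref{star}.} Let $\Omega^-$ be star shaped. Then there is a nested family of smooth minimizing
CMC hypersurfaces spanning $\Gamma$ whose components foliate $\BHH$. The mean curvature $u(p)$ of the leaf through $p$ is
monotone along the family, takes every value in $(-1,1)$, and satisfies
$$|\artanh u(p)-\artanh u(q)|\le d(p,q).$$
If $\Omega^-$ is bounded, every leaf is an entire radial graph spanning $\Gamma$.
\medskip

One would like to add that each value of $H$ occurs exactly once, as in \cite{Co}. This is true for continuous radial
graphs and false in general.

\medskip
\noindent\textbf{Theorem \ref{example}.} There is a bounded star shaped domain in $\BR^2$ whose boundary spans no
foliation of $\BH$ that is ordered by mean curvature and has one leaf for each $H\in(-1,1)$.
\medskip

For general $\Gamma$, Theorem \ref{general} shows that the second theorem of \cite{Co} needs no boundary regularity, and
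needs uniqueness only among minimizers. For Lipschitz $\Gamma$ we obtain a necessary and sufficient condition.

\medskip
\noindent\textbf{Theorem \ref{lip}.} Let $\Gamma$ be a connected Lipschitz hypersurface of $\SI$. If $n\le6$, the following
are equivalent.
\begin{enumerate}
\item[(a)] $\BHH$ is a disjoint union of connected smooth CMC hypersurfaces spanning $\Gamma$.
\item[(b)] For every $H\in(-1,1)$, $\Gamma$ spans exactly one $H$-hypersurface.
\item[(c)] For every $H\in(-1,1)$, $\Gamma$ spans exactly one minimizing $H$-hypersurface.
\item[(d)] For a dense set of $H\in(-1,1)$, $\Gamma$ spans exactly one $H$-hypersurface.
\end{enumerate}
In every dimension, (a) implies the other three, and the hypersurfaces in (a) form a real analytic foliation with
contractible leaves.
\medskip

Several tools are borrowed. Sliding by dilations comes from \cite{HL}, \cite{GS}. The cut and paste comparison, and the
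principle that a gap contradicts uniqueness, are in \cite{Co}. Lemma \ref{trans} adapts Korevaar's gradient estimate
\cite{Ko} to possibly singular minimizers; compare \cite{DS}, \cite{DLR}. The use of analytic arcs of solutions is modelled
on Tomi's finiteness argument \cite{Tm}. For minimal surfaces in $\BH$ with smooth asymptotic boundary, deformation
theory and bounded Jacobi fields were studied in \cite{AM} and \cite{MW}.

Section 2 collects the basic facts on minimizers. Section 3 treats star shaped domains and Section 4 general
boundaries. Section 5 discusses the hypotheses and what is left open.

\section{Preliminaries}

It is convenient to work with the regions that the hypersurfaces bound. For an open set $E\subset\BHH$ put
$E^*=\BHH\setminus\ov E$. The mean curvature of $\partial E$ is $\frac1n\dv\nu$, where $\nu$ is the outward unit normal, so
horoballs have mean curvature $1$. We write $P$ for perimeter, $|\cdot|$ for volume, and
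$$I_H(E;B)=P(E;B)-nH|E\cap B| .$$
We will use the inequality
\begin{equation}\label{sub}
P(E\cup F;B)+P(E\cap F;B)\le P(E;B)+P(F;B).
\end{equation}

\begin{defn}
A set $E$ of locally finite perimeter is an \emph{$H$-minimizer} if $I_H(E;B)\le I_H(F;B)$ whenever $B$ is a ball and
$E\triangle F\Subset B$. An \emph{$H$-domain} is either an $H$-minimizer or a smooth open set whose boundary has
constant mean curvature $H$. Its boundary is an \emph{$H$-hypersurface}. We say that $E$ \emph{contains $U\subset\SI$ at
infinity} if each point of $U$ has a neighborhood $N$ in $\ov{\BHH}$ with $N\cap\BHH\subset E$. Finally, $E$ (or
$\partial E$) \emph{spans} $\Gamma$ if $E$ contains $\Omega^-$ and $E^*$ contains $\Omega^+$ at infinity.
\end{defn}

A minimizer is always represented by the interior of the support of its characteristic function. If $E$ is an
$H$-minimizer, then $E^*$ is a $(-H)$-minimizer. The next lemma is standard regularity theory.

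\begin{lem}[\cite{Gi}, \cite{Ma}, \cite{Mo}]\label{gmt}
\textup{(i)} The boundary of an $H$-minimizer $E$ is an embedded, real analytic, stable $H$-hypersurface outside a closed
set of dimension at most $n-7$, which is empty if $n\le6$. A boundary point at which $E$ or $E^*$ contains a tangent ball
is regular.

\textup{(ii)} If $E_j$ are $H_j$-minimizers and $H_j\to H$, a subsequence converges in $L^1_{loc}$ to an $H$-minimizer $E$.
The boundaries converge locally in the Hausdorff sense, and smoothly with multiplicity one near regular points. Each
compact subset of $E$ (of $E^*$) lies in $E_j$ (in $E_j^*$) for large $j$.
\end{lem}

Together with the classical maximum principle, (i) gives the following.

\begin{lem}[Maximum Principle]\label{max}
Let $E$ be an $H$-domain and $F$ an $H'$-domain with $E\subset F$ near $p\in\partial E\cap\partial F$. If one boundary is
smooth at $p$, then both are, and $H\ge H'$. If moreover $H=H'$, they agree near $p$. The inequality also holds if one
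of the two sets is any smooth domain, with its mean curvature taken at $p$.
\end{lem}

On a smooth $H$-hypersurface the Jacobi operator is $L=\Delta+|\mathrm{II}|^2-n$. If $\mathcal H(v)$ is the mean curvature of
the normal graph of $v$, then $D\mathcal H(0)=-\frac1nL$. The normal component of a Killing field is annihilated by $L$.

For a round ball $D\subset\SI$, let $r_D$ be the signed distance to the hyperplane spanning $\partial D$, negative on the
side of $D$. Since $\Delta r_D=n\tanh r_D$, the field $\nabla r_D$ calibrates the \emph{cap}
$C_H(D)=\{\tanh r_D<H\}$, which is therefore an $H$-minimizer. For $U\subset \SI$ open and nonempty, let $C_H(U)$ be the union
of the caps $C_H(D)$ with $\ov D\subset U$. These sets contain $U$ at infinity and exhaust $\BHH$ as $H\to1$. The following is
the shifted convex hull property of \cite{To}, \cite{AR}, \cite{Co}.

\begin{lem}\label{cap}
An $H$-domain $E$ that contains $U$ at infinity contains $C_H(U)$.
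\end{lem}

\begin{proof}
If $\ov D\subset U$ and $E\ne\BHH$, then $r_D$ attains its minimum over $\BHH\setminus E$ at some $p\in\partial E$. Lemma
\ref{max} gives $\tanh r_D(p)\ge H$.
\end{proof}

In particular, spanning $H$-domains have $|H|<1$. Also, \emph{no smooth, connected, properly embedded $H$-hypersurface
with $|H|<1$ lies in a horoball}, because $C_{\pm H}(\SI\setminus\{\mathrm{pt}\})=\BHH$. So none is compact.

\begin{lem}\label{least}
For $U\subset\SI$ open and $|H|<1$ there is an $H$-minimizer $E_H(U)\supset C_H(U)$ which lies in every $H'$-minimizer,
$H'\ge H$, that contains $U$ at infinity.
\end{lem}

\begin{proof}
Write $C_H(U)$ as a union of caps $G_i=C_{H_i}(D_i)$, $i\ge1$, with $H_i<H$. Let $B_j$ be balls exhausting $\BHH$. Minimize
$I_H$ among the sets equal to $G_1\cup\dots\cup G_j$ outside $B_j$, and let $E_j$ be a minimizer of least volume. For
$i\le j$, compare $E_j$ with $E_j\cup G_i$ and $G_i$ with $E_j\cap G_i$. By \eqref{sub},
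$n(H-H_i)|G_i\setminus E_j|\le0$, so $G_i\subset E_j$.

Let $F$ be an $H'$-minimizer as in the statement. By Lemma \ref{cap}, $E_j\setminus F\subset B_j$. Since $H'\ge H$ we have
$I_H(E_j\cup F)\ge I_H(F)$, and hence $I_H(E_j\cap F)\le I_H(E_j)$. By the choice of $E_j$, $E_j\subset F$ up to a null
set. A subsequential limit of the $E_j$ is the required minimizer.
\end{proof}

Put $E_H^-=E_H(\Omega^-)$ and $E_H^+=E_{-H}(\Omega^+)^*$. Comparison with complements of caps shows that both span
$\Gamma$. They are the smallest and the largest spanning $H$-minimizer, and they increase with $H$. Therefore
\begin{equation}\label{left}
E^-_{H'}\to E^-_H\quad\text{as } H'\nearrow H,
\end{equation}
since the limit is a spanning $H$-minimizer inside $E_H^-$. If an isometry $\varphi$ satisfies
$\varphi(\Omega^-)\subset\Omega^-$, then $\varphi(E_H^\pm)\subset E_H^\pm$.

We write $\Gamma_j\to\Gamma$ if each compact subset of $\Omega^\pm$ lies in $\Omega_j^\pm$ for large $j$. By Lemma
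\ref{cap}, a limit of $H_j$-minimizers spanning $\Gamma_j$, with $H_j\to H\in(-1,1)$, then spans $\Gamma$.

\section{CMC Foliation for Star Shaped Boundary}

Uniqueness can be lost in a limit of boundaries. We will instead pass whole families of minimizers to the limit.

\begin{defn}
A \emph{chain} for $\Gamma$ is a set of pairs $(H,E)$, with $|H|<1$ and $E$ an $H$-minimizer spanning $\Gamma$, such that
\begin{enumerate}
\item any two pairs can be labelled so that $H\le H'$ and $E\subset E'$;
\item the boundaries $\partial E$ cover $\BHH$;
\item the set is closed under limits with $|H|<1$.
\end{enumerate}
\end{defn}

\begin{lem}\label{chain}
\textup{(i)} If $E_H^-=E_H^+$ for all $H$, these minimizers depend continuously on $H$ and form a chain.

\textup{(ii)} If $\Gamma_j\to\Gamma$ and $\mathcal C_j$ is a chain for $\Gamma_j$, then $\Gamma$ has a chain whose members are
limits of members of the $\mathcal C_j$.
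\end{lem}

\begin{proof}
(i) Continuity follows from compactness and uniqueness. For $p\in\BHH$, the sets $\{H:p\in E^-_H\}$ and
$\{H:p\in (E^-_H)^*\}$ are open and disjoint, and they are nonempty by Lemma \ref{cap}. So $p\in\partial E^-_H$ for some $H$.

(ii) The pairs $(H,E)$ with $|H|\le1$ and $E$ an $H$-minimizer form a compact metrizable space. Along a subsequence the
closures of the $\mathcal C_j$ converge there in the Hausdorff sense. Let $\mathcal C$ be the part of the limit with
$|H|<1$. Its members span $\Gamma$, and (1) and (3) are clear. Given $p$, choose $(H_j,E_j)\in\mathcal C_j$ with
$p\in\partial E_j$. Lemma \ref{cap}, applied to fixed balls in $\Omega^\pm$, keeps $H_j$ away from $\pm1$. A limit of these
pairs belongs to $\mathcal C$ and has $p$ on its boundary.
\end{proof}

\begin{lem}\label{fol}
If all members of a chain are smooth, the components of their boundaries foliate $\BHH$. The mean curvature $u$ of the
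leaves maps $\BHH$ onto $(-1,1)$, and $\artanh u$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
By (1) and Lemma \ref{max}, two components that meet are equal and have the same $H$. So $u$ is well defined. Let
$\Sigma$ be the leaf through $p$, and let $p_j\to p$. As above, members through $p_j$ subconverge to a member through $p$.
Hence $u(p_j)\to u(p)$, and the leaves through $p_j$ converge smoothly to $\Sigma$ on compact parts of $\Sigma$. Thus the
leaves through the points of a short transversal contain disjoint graphs over a fixed disk in $\Sigma$, depending
continuously on the point. This is a foliation chart. The function $u$ is continuous, and it is onto by Lemma \ref{cap}.

Put $H=u(p)$ and $\delta_j=u(p_j)-H$. It remains to show that $\limsup|\delta_j|/d(p,p_j)\le1-H^2$. Passing to complements
if necessary, assume $\delta_j>0$. The function $\rho=\log\cosh d(p,\cdot)$ satisfies $|\Delta\rho|\le2n$ on $\Sigma$. For
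small $\eps>0$ let
$$\zeta=\frac{1-3\eps}{1-H^2}-\eps\rho .$$
Since $|\mathrm{II}|^2\ge nH^2$, we have $L\zeta\ge-n+n\eps$ on the compact set $\{\zeta\ge0\}\subset\Sigma$. Over this set
the leaf through $p_j$ contains the graph of a function $v_j>0$. It solves $L_jv_j=-n\delta_j$, where the coefficients of
the linear operators $L_j$ converge to those of $L$. Let $\lambda_j=\max\zeta/v_j$. At a maximum point, for large $j$,
$$-n<L_j\zeta\le\lambda_jL_jv_j=-n\lambda_j\delta_j .$$
Hence $v_j(p)\ge\zeta(p)/\lambda_j>\delta_j\zeta(p)$. As $d(p,p_j)\ge(1-o(1))v_j(p)$, the claim follows on letting
$\eps\to0$.
\end{proof}

Now use the upper half space model. Let $\varphi_s(x)=e^sR_sx$, where $R_s$ is a one-parameter group of rotations about
the vertical axis. We call $\Omega^-$ \emph{star shaped} if $0\in\Omega^-$ and $\varphi_{-s}(\Omega^-)\subset\Omega^-$ for
$s\ge0$. The usual notion is the case $R_s=\mathrm{id}$; allowing spirals does not change the proofs. Radial graphs are graphs
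along this flow.

\begin{lem}\label{trans}
Let $\varphi_s$ be the flow above or the flow $x\mapsto x+se_1$, and let $X$ be its Killing field. Let $E$ be an
$H$-minimizer with $\varphi_{-s}(E)\subset E$ for $s\ge0$ and $\bigcup_s\varphi_s(E)=\BHH$. Then $\partial E$ is smooth and
$\Theta=\langle X,\nu\rangle>0$.
\end{lem}

\begin{proof}
On the regular part, $\Theta\ge0$ and $\Delta\Theta\le n\Theta$. Fix $p\in\partial E$, and take coordinates
$(s,y)\in\BR\times\BR^n$ on $\BHH$ with $X=\partial_s$ and $p=(0,0)$. The hypotheses give $s_0>0$ with $s\ge-s_0$ on
$\partial E\cap\{|y|\le1\}$. Put $\phi=1-s-(s_0+2)|y|^2$. The set $K=\partial E\cap\{|y|\le1,\ \phi\ge0\}$ is compact and
lies in $\{|y|<1\}$.

On the regular part of $K$ the intrinsic Laplacian $\Delta\phi$ is bounded. Since $X\phi=-1$, there are $\theta_0,c>0$ such that
the intrinsic gradient satisfies $|\nabla\phi|\ge c$ wherever $\Theta\le\theta_0$. At such points, for a large constant $\kappa$, the function
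$\eta=e^{\kappa\phi}-1$ satisfies $\Delta\eta\ge n\eta$. Choose $\eps>0$ with $\eps\eta\le\theta_0$ on $K$, and let
$w=(\eps\eta-\Theta)_+$ on $K$ and $w=0$ elsewhere. Then $w$ is bounded and $\Delta w\ge nw$ weakly on the regular part.
Therefore
$$n\int\chi^2w^2\le\int w^2|\nabla\chi|^2$$
for every Lipschitz function $\chi$ that vanishes near the singular set. That set has zero $(n-2)$-measure, and
$\partial E$ has area $O(r^n)$ in small balls of radius $r$. So we can let $\chi\to1$ with $\int_K|\nabla\chi|^2\to0$, which
gives $w=0$.

Thus $\Theta$ has a positive lower bound on the regular part near $p$. By \cite[Theorem 4.8]{Gi}, $\partial E$ is a
Lipschitz graph near $p$, and so it is smooth there.
\end{proof}

\begin{thm}\label{star}
Let $\Omega^-$ be star shaped. Then $\Gamma$ has a chain whose members are smooth and transverse to the flow. The components
of their boundaries foliate $\BHH$, the mean curvature $u$ takes every value in $(-1,1)$, and $\artanh u$ is
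$1$-Lipschitz. If $\Omega^-$ is bounded, each boundary is an entire radial graph. If $\Gamma$ is the radial graph of a
continuous function, there is exactly one leaf for each $H$.
\end{thm}

\begin{proof}
Write $\Omega^-=\{0\}\cup\{\varphi_s(\omega):\omega\in S^{n-1},\ s<g(\omega)\}$, where
$g:S^{n-1}\to(-\infty,\infty]$ is lower semicontinuous. A spanning set contains a half ball about $0$, so its images under
the flow cover $\BHH$.

\medskip\noindent\textbf{Step 1:} \emph{$g$ is finite and continuous.}
By Lemma \ref{trans} both $E_H^\pm$ are smooth. For large $s$ we have $\varphi_{-s}(E_H^+)\subset E_H^-$. Let $s_0\ge0$ be
the least such $s\ge 0$. If $s_0>0$, then $\varphi_{-s_0}(\ov{\Omega^-})\subset\Omega^-$, so the two boundaries are disjoint at
infinity and must touch inside $\BHH$. By Lemma \ref{max} they share a component. That component is compact, which is
impossible. Hence $E_H^+=E_H^-$, and Lemma \ref{chain}(i) gives the chain.

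\medskip\noindent\textbf{Step 2:} \emph{$g$ is arbitrary.}
Choose finite continuous functions $g_j\nearrow g$. Their graphs satisfy $\Gamma_j\to\Gamma$, so Step 1 and Lemma
\ref{chain}(ii) give a chain for $\Gamma$. The inclusions $\varphi_{-s}(E)\subset E$ pass to the limit. By Lemma \ref{trans}
all members are smooth and transverse to the flow, and Lemma \ref{fol} applies. If $\Omega^-$ is bounded, each orbit runs
from $E$ to $E^*$ and crosses $\partial E$ exactly once.
\end{proof}

The rest of this section shows that repeated values of $H$ cannot be avoided. Let $n=2$. Over a region filled with fine
stripes, a minimizer behaves as if the whole region belonged to the side with the wider stripes. When the widths are
equal, the sign of $H$ decides. We will nest infinitely many such regions so that each one decides for the previous one.

For $0<\theta<1$ let $V_\theta=\{x\in\BR^2:\dist(x_1,\BZ)<\theta/2\}$. Here and below, to \emph{rescale at} $p$ means to
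apply the horizontal translation and dilation that take $p$ to $o=(0,1)$.

\begin{lem}\label{stripe}
If $H\in[0,1)$, $\theta\ge\frac12$ and $(H,\theta)\ne(0,\frac12)$, then $E_H(V_\theta)\supset\{x_3\ge c\}$ for some $c$.
\end{lem}

\begin{proof}
The set $F=E_H(V_\theta)$ is $\BZ^2$-periodic. Its boundary has bounded height. Otherwise, rescaling at higher and higher
boundary points would give an $H$-minimizer with nonempty boundary that is invariant under all horizontal translations, and hence
is bounded by horospheres. So if the lemma fails, $F\subset\{x_3<c\}$ for some $c$.

Let $F'=F+(\frac12,0,0)$. By Lemma \ref{cap}, $F\cup F'$ contains a slab $\{x_3<c_0\}$. Indeed, for $\theta>\frac12$ the
two families of stripes overlap, and for $H>0$ the caps overhang their disks. Thus the $(-H)$-minimizer $G=(F')^*$
satisfies $G\setminus F\subset\{x_3\ge c_0\}$ and $G\supset\{x_3>c\}$.

Fix $a\in(0,c_0)$ and let $Z=(-R,R)^2\times(a,R)$. The part of $\partial Z$ above height $c_0$ has area $O(R)$. Replacing
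$G$ by $G\cap F$ inside $Z$, and using $-H\le0$, gives $P(G;Z)\le P(G\cap F;Z)+O(R)$. By \eqref{sub},
$$I_H(F\cup G;Z)\le I_H(F;Z)+O(R).$$
It follows that $F\cup G$ is an $H$-minimizer. For if a compactly supported change lowered $I_H$, then for small $a$ we
could repeat it at a number of disjoint places in $Z$ comparable to $R^2$. Gluing the result to $F$ along $\partial Z$
costs $O(R)$, and this would contradict the minimality of $F$.

The minimizers $F$ and $F\cup G$ agree in $\{x_3<c_0\}$. Every component of either boundary enters this slab, because
none lies in a horoball. By analyticity the two minimizers are equal. This contradicts $G\supset\{x_3>c\}$.
\end{proof}

A \emph{block} is an open sector $Q=\{1<|x|<2,\ \arg x\in I\}$, where $I$ is an interval of length less than $2\pi$. Given $\delta\in(0,\frac12)$
and $N$, cut $I$ into $N$ equal intervals. Cut each of these into three consecutive open intervals of relative lengths
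$\frac12-\delta$, $2\delta$, $\frac12-\delta$. Let $A^-$, $J$, $A^+$ be the unions of the corresponding smaller blocks.

\begin{lem}\label{homog}
For each $\eps\in(0,1)$ there is $\delta$ with the following property. If $Q$ is a block and $K\subset C_0(Q)$ is
compact, then for all large $N$ each of the four sets $E_\eps(A^\pm)$, $E_0(A^\pm\cup J)$ contains $K$.
\end{lem}

\begin{proof}
Any limit of $E_\eps(V_{1/2-\delta})$ as $\delta\to0$ contains $E_\eps(V_{1/2})$. By Lemma \ref{stripe} and periodicity,
we can fix $\delta$ so that $E_\eps(V_{1/2-\delta})$ contains a horizontal plane.

Let $V'$ be $V_{1/2+\delta}$ with one line removed from each stripe. The boundary of $E_0(V')$ cannot accumulate at a point
of such a line. If it did, rescaling would give a minimizer with nonempty boundary that contains the dense set
$C_0(\BR^2\setminus\text{line})$. Hence $E_0(V')=E_0(V_{1/2+\delta})$, and this set also contains a horizontal plane.

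Let $F$ be one of the four sets, let $Q'\subset Q$ be compact, and put $\ell=|I|/N$. Magnified by $1/(\ell|x|)$ about
points $x\in Q'$, the sets $A^\pm$ and $A^\pm\cup J$ subconverge as $N\to\infty$ to congruent copies of $V_{1/2-\delta}$ and
$V'$. By compactness and Lemma \ref{least}, there is $c$ such that for large $N$ the set $F$ contains the top of the layer
$$T=\{(x,x_3):x\in Q',\ x_3\le c\ell|x|\}.$$

Let $D$ be a disk with $\ov D\subset\operatorname{int}Q'$. We claim that $C_0(D)\subset F\cup T$. If not, $r_D$ has a
negative minimum on $\BH\setminus(F\cup\operatorname{int}T)$ at some point $p$. This point lies over $D$ and not on the top of
$T$, so $p\notin T$. Then Lemma \ref{max} gives $\tanh r_D(p)\ge0$, a contradiction. Finally, for suitable $Q'$ finitely
many such caps cover $K$, and $K\cap T=\emptyset$ for large $N$.
\end{proof}

\begin{thm}\label{example}
There are a bounded star shaped domain $\Omega^-\subset\BR^2$ and a closed ball $K_0\subset\BH$ such that every $H$-minimizer
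$E$ spanning $\Gamma$ satisfies $K_0\subset E$ if $H>0$, and $K_0\subset E^*$ if $H<0$. Consequently every chain for $\Gamma$ has a
continuum of minimal leaves. Moreover, there is no family $(G_H)_{|H|<1}$ of smooth spanning $H$-domains, with
$\ov{G_H}\subset G_{H'}$ for $H<H'$, whose boundaries cover $\BH$.
\end{thm}

\begin{proof}
Take a block $J_0$ and a closed ball $K_0\subset C_0(J_0)$. Suppose that $J_k$ is a finite union of disjoint blocks and that
$K_k\subset C_0(J_k)$ is compact. Subdivide each block by Lemma \ref{homog}, with $\eps_k=1/(k+2)$. This gives disjoint sets
$A^-_{k+1},J_{k+1},A^+_{k+1}\subset J_k$ with
\begin{equation}\label{ind}
K_k\subset E_{\eps_k}(A^\pm_{k+1})\cap E_0(A^\pm_{k+1}\cup J_{k+1}).
\end{equation}
There is a compact set $K_{k+1}\subset C_0(J_{k+1})$ such that, for either sign,
\begin{equation}\label{down}
\text{an $H$-minimizer with $0\le H\le\tfrac12$ that contains $C_0(A^\pm_{k+1})\cup K_{k+1}$ contains $K_k$.}
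\end{equation}
Otherwise, take counterexamples along an exhaustion of $C_0(J_{k+1})$. Their limit contains $A^\pm_{k+1}\cup J_{k+1}$ at
infinity, so it contains $K_k$ by \eqref{ind}. This contradicts Lemma \ref{gmt}(ii).

Let $\Omega^-$ be the interior of the closure of $\{|x|<1\}\cup\bigcup_kA_k^-$, and let $\Omega^+$ be its exterior. Then
$\Omega^-$ is bounded and star shaped, $\partial\Omega^-=\partial\Omega^+$, and $A_k^\pm\subset\Omega^\pm$ for all $k$. If
$0<H\le\frac12$, then $E_H^-$ contains $K_k$ for large $k$ by \eqref{ind}. Repeated use of \eqref{down} shows that it contains
$K_0$. By monotonicity $K_0\subset E_H^-$ for all $H>0$. The same argument with $A_k^+$ gives $K_0\subset(E_H^+)^*$ for
$H<0$. So all leaves of a chain that meet $K_0$ are minimal.

For the last assertion it suffices to show that each $G_H$ would be a minimizer, since then $K_0\subset\partial G_0$,
which is absurd. Let $F$ minimize $I_H$ among the sets equal to $G_H$ outside a ball $B$. The unit radial field of $B$ has
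divergence greater than $n$. So near points of $\partial B\setminus\partial G_H$, undoing a change outside $B$ does not increase $I_H$,
and $F$ is locally an unconstrained minimizer away from $\partial G_H$. If $F\not\subset G_H$, there is a largest
$H'>H$ for which $\partial G_{H'}$ meets $\ov F$, and Lemma \ref{max} is violated. Likewise $F^*\subset G_H^*$. Hence $F=G_H$.
\end{proof}

\section{CMC Foliation for General Case}

Lemmas \ref{chain} and \ref{fol} make no assumption on $\Gamma$, and they give the following at once.

\begin{thm}\label{general}
Suppose that for each $H\in(-1,1)$ exactly one $H$-minimizer $E_H$ spans $\Gamma$, and that it is smooth, as is automatic for
$n\le6$. Then the hypersurfaces $\partial E_H$ are pairwise disjoint, they foliate $\BHH$, and
$$\dist(\partial E_H,\partial E_{H'})\ge|\artanh H-\artanh H'| .$$
If $n\le6$, every limit of such sets $\Gamma$ has a chain, and hence a foliation as in Lemma \ref{fol}. \qed
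\end{thm}

We turn to the converse. Call $\Gamma$ \emph{Lipschitz} if near each of its points, in suitable half space coordinates,
$\Omega^-=\{x_1<g_0(x_2,\dots,x_n)\}$ with $g_0$ Lipschitz. The boundary expansions used in \cite{Co} are not available
here. We replace them by a weighted Liouville theorem. Write $t=x_{n+1}$ and $y=(x_2,\dots,x_n,t)\in\BR^n_+$, and let
$B_R^+\subset\BR^n_+$ be the Euclidean half ball of radius $R$ about $0$.

\begin{lem}\label{hardy}
Let $a(y)$ be symmetric matrices with $\Lambda^{-1}\le a\le\Lambda$. Let $z$ be locally Lipschitz on $B_R^+$, with
$0\le z\le Mt$ and $\dv(t^{-n}a\nabla z)\ge0$ weakly. Then
$$\int_{B^+_{R/2}}z^2t^{-n-2}\,dy\le C(n,\Lambda)M^2 .$$
If the hypotheses hold on all of $\BR^n_+$, then $z=0$.
\end{lem}

\begin{proof}
The function $z_\eps=(z-\eps)_+$ is a subsolution that vanishes near $t=0$. Let $\chi$ be a cutoff supported in $\{|y|<R\}$. Hardy's
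inequality in $t$, followed by Caccioppoli's inequality, gives
\begin{equation}\label{hc}
\int\chi^2z_\eps^2t^{-n-2}\le\frac4{(n+1)^2}\int|\nabla(\chi z_\eps)|^2t^{-n}\le C\int|\nabla\chi|^2z_\eps^2t^{-n}.
\end{equation}
Take $\chi=\eta^n$, where $0\le\eta\le1$, $\eta=1$ on $B^+_{R/2}$ and $|\nabla\eta|\le4/R$. The right side is at most
$C_1R^{-2}\int\eta^{2n-2}z_\eps^2t^{-n}$. Choose $\sigma$ with $C_1\sigma^2=\frac12$. The part of this integral where
$t\le\sigma R\eta$ is absorbed by the left side. On the remaining part, $\eta^{2n-2}t^{-n}\le(\sigma R)^{-n}$ and $z\le MR$,
so it contributes at most $CM^2$. Letting $\eps\to0$ proves the estimate.

On $\BR^n_+$ it follows that $z^2t^{-n-2}$ is integrable. The right side of \eqref{hc} is then at most
$C\int_{B_R^+}(t/R)^2z^2t^{-n-2}$, which tends to $0$ as $R\to\infty$ by dominated convergence.
\end{proof}

We will apply this in the following form. Let $\Sigma$ be a CMC graph $x_1=g(y)$ with $|\nabla g|$ bounded. Its metric is
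comparable to $t^{-2}dy^2$, and the Jacobi field $\Theta=\langle\partial_1,\nu\rangle$ is comparable to $1/t$. Call $w$ a
\emph{subsolution} if it is bounded, nonnegative and locally Lipschitz, and $Lw\ge0$ weakly. Then $z=w/\Theta$ satisfies
$\dv_\Sigma(\Theta^2\nabla z)\ge0$, and in the coordinates $y$ it satisfies the hypotheses of Lemma \ref{hardy}. Hence
\begin{equation}\label{ltwo}
\begin{gathered}
\text{a subsolution over $B_R^+$ is in $L^2(\Sigma)$ over $B^+_{R/2}$,}\\
\text{and a subsolution on an entire graph vanishes.}
\end{gathered}
\end{equation}
We also note that, for $0\le b<1$,
\begin{equation}\label{corr}
\dist(x,\Gamma)\le c_b\,t\quad\text{whenever}\quad(x,t)\notin C_{-b}(\Omega^-)\cup C_{-b}(\Omega^+).
\end{equation}
By Lemma \ref{cap} this applies on every spanning $H$-hypersurface with $|H|\le b$.

\begin{lem}\label{model}
Let $\Omega^-=\{x_1<g_0\}$, with $g_0$ Lipschitz on all of $\BR^{n-1}$. For each $|H|<1$ there is exactly one spanning
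$H$-minimizer $M_H$. Its boundary is a smooth entire graph $x_1=g(y)$ with bounded gradient.
\end{lem}

\begin{proof}
By \eqref{corr} and Lemma \ref{trans}, $E_H^\pm=\{x_1<g^\pm(y)\}$ with $g^\pm$ smooth and $|g^\pm-g_0|\le Ct$. Suppose that one
of the gradients were unbounded, and rescale at points where it tends to infinity. The limit minimizer spans another entire
Lipschitz graph and again satisfies the hypotheses of Lemma \ref{trans}. So it is smooth and transverse to $e_1$ at $o$,
which contradicts the smooth convergence.

Both functions solve
$$\dv\frac{t^{-n}\nabla g}{\sqrt{1+|\nabla g|^2}}=-nHt^{-n-1}.$$
Their difference therefore satisfies the hypotheses of Lemma \ref{hardy} on $\BR^n_+$, and so it vanishes.
\end{proof}

\emph{From now on $\Gamma$ is connected and Lipschitz.} Let $p_j\to\xi\in\Gamma$ be points outside
$C_{-b}(\Omega^-)\cup C_{-b}(\Omega^+)$, and let $T_j$ be the rescalings at $p_j$ in the coordinates at $\xi$. By
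\eqref{corr}, a subsequence of $T_j\Gamma$ converges to an entire Lipschitz graph. Along this subsequence, Lemma \ref{model} gives
\begin{equation}\label{blow}
T_jE_j\to M_H\ \text{ smoothly, for any spanning $H_j$-minimizers $E_j$ with $H_j\to H\in(-1,1)$.}
\end{equation}

\begin{lem}\label{geom}
Let $E$ be a smooth $H$-minimizer spanning $\Gamma$, and let $\Sigma=\partial E$.
\begin{enumerate}
\item[(i)] $\Sigma$ is connected and has a tubular neighborhood of fixed radius. Its second fundamental form is bounded, and so is each of its
derivatives.
\item[(ii)] If $E_j\to E$ are spanning $H_j$-minimizers with $H_j\to H$, then for large $j$, $\partial E_j$ is the normal graph of
a function $v_j$ on all of $\Sigma$, and $v_j\to0$ in the uniform $C^{2,\alpha}$ norm.
\item[(iii)] If $w$ is a subsolution on $\Sigma$, and $\psi>0$ satisfies $L\psi\le0$, then $w/\psi$ is constant.
\end{enumerate}
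\end{lem}

\begin{proof}
By \eqref{blow}, along any sequence of base points in $\Sigma\cup\partial E_j$, bounded or not, $E$ and $E_j$ subconverge to the
same smooth limit. This gives (ii) and the uniform bounds in (i).

It also shows that near each $\xi\in\Gamma$ the first component of the Euclidean unit normal of $\Sigma$ has a positive lower
bound. Together with \eqref{corr}, this makes $\Sigma$ a single graph with bounded gradient over a half ball near $\xi$.
Since $\Gamma$ is connected, exactly one component of $\Sigma$ reaches infinity. No component is compact, so $\Sigma$ is
connected.

Finitely many of these graphs, taken over half balls of half the radius, cover $\Sigma$ outside a compact set. By \eqref{ltwo}, $w\in L^2(\Sigma)$.
The function $z=w/\psi$ satisfies $\dv(\psi^2\nabla z)\ge0$, so
$\int\chi^2\psi^2|\nabla z|^2\le4\int w^2|\nabla\chi|^2$ for all cutoffs $\chi$. Letting $\chi\to1$ with $|\nabla\chi|\le1$ gives
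(iii).
\end{proof}

The next lemma compares hypersurfaces near infinity. They need not be minimizing or have bounded curvature.

\begin{lem}\label{order}
If an $H$-domain $E$ and an $H'$-domain $F$ span $\Gamma$, and $H<H'$, then $\ov E\setminus F$ is compact.
\end{lem}

\begin{proof}
It suffices to show that $\ov E\setminus E_h^-$ is compact for all $h\in(H,1)$. Indeed, the same statement for complements says
that $\ov{E_h^+}\setminus F$ is compact for $h<H'$.

For $(x,t)\in\ov E$ near a point of $\Gamma$, Lemma \ref{cap} gives $\dist(x,\Omega^-)\le Ct$. As $\Gamma$ is Lipschitz, $\Omega^-$
contains a ball of radius $t$ within distance $C't$ of $x$. So $\ov E\setminus C_h(\Omega^-)$, and with it
$\ov E\setminus E_h^-$, is compact for $h$ near $1$. Let $h_0<1$ be the infimum of the $h$ for which $\ov E\setminus E_h^-$ is
compact, and suppose that $h_0>H$.

Choose $h_j\nearrow h_0$ and points $p_j\in\ov E\setminus E^-_{h_j}$ converging to a point of $\Gamma$, and apply \eqref{blow}. Then
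$o\in T_j\ov E$ and $o\notin M_{h_0}$. Every limit point of the sets $T_j\ov E$ lies in $\ov{M_h}$ for all $h>h_0$, and hence
in $\ov{M_{h_0}}$ by Lemma \ref{chain}(i). In particular $o\in\partial M_{h_0}$.

Let $r$ be the signed distance to $\partial M_{h_0}$, negative inside. Choose $\eps>0$ and a closed ball $B$ about $o$ so small
that the level sets of $\phi=r-\eps\,d(o,\cdot)^2$ in $B$ are regular and have mean curvature greater than $H$. For large $j$
we have $\phi<0=\phi(o)$ on $T_j\ov E\cap\partial B$. So the maximum of $\phi$ on $T_j\ov E\cap B$ is attained in the interior of $B$.
There a level set touches $T_jE$ from outside, contrary to Lemma \ref{max}.
\end{proof}

Below, $C^{k,\alpha}$ denotes the Banach space of functions on $\Sigma$ with finite uniform H\"older norm.

\begin{lem}\label{arc}
Let $E$ be a smooth $H_0$-minimizer spanning $\Gamma$, and let $\Sigma=\partial E$. Near $(H_0,0)$, the solutions
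$(h,v)\in\BR\times C^{2,\alpha}$ of $\mathcal H(v)=h$ form an embedded real analytic arc $(h(s),v(s))$ with
$(h(0),v(0))=(H_0,0)$. Their graphs bound smooth domains spanning $\Gamma$.
\end{lem}

\begin{proof}
For each $\tau\ge0$ there are a constant $C$ and a compact set $K\subset\Sigma$ with
$$\|v\|_{2,\alpha}\le C\big(\|(L-\tau)v\|_{0,\alpha}+\sup_K|v|\big).$$
If not, the Schauder estimates give a bounded sequence $v_j$ in $C^{2,\alpha}$ with $(L-\tau)v_j\to0$ and $|v_j(p_j)|\ge c>0$
at divergent points $p_j$. By \eqref{blow} we obtain a bounded solution $v\ne0$ of $Lv=\tau v$ on some $\partial M_{H_0}$. Then
$|v|$ is a subsolution, which contradicts \eqref{ltwo}.

Thus $L-\tau:C^{2,\alpha}\to C^{0,\alpha}$ is semi-Fredholm for all $\tau\ge0$. It is invertible for large $\tau$, so $L$ is Fredholm
of index $0$. Since $\Sigma$ is stable, it carries a positive Jacobi field \cite{FS}. Apply Lemma \ref{geom}(iii) to the absolute value
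of a bounded Jacobi field. It shows that $\ker L$ is zero or is spanned by a function $\phi>0$.

In the second case $1$ is not in the range of $L$. For suppose that $Lv=-1$. Then $\max(-v,0)$ is a subsolution, so it equals
$c\phi$. If $c>0$, then $v=-c\phi$, which is impossible. So $v\ge0$, and $v>0$ by the strong maximum principle. But then Lemma
\ref{geom}(iii) makes $\phi/v$ constant, which is again impossible.

In both cases $(h,v)\mapsto Lv+nh$ is onto and has one-dimensional kernel. By Lemma \ref{geom}(i), $\mathcal H$ is an analytic map
from a neighborhood of $0$ in $C^{2,\alpha}$ to $C^{0,\alpha}$. The implicit function theorem gives the arc. The graphs are embedded and lie at bounded distance
from $\Sigma$, so they span $\Gamma$.
\end{proof}

\begin{thm}\label{lip}
Let $\Gamma$ be connected and Lipschitz. Consider the following statements.
\begin{enumerate}
\item[(a)] $\BHH$ is a disjoint union of connected smooth CMC hypersurfaces spanning $\Gamma$.
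\item[(b)] For every $H\in(-1,1)$, exactly one $H$-domain spans $\Gamma$.
\item[(c)] For every $H\in(-1,1)$, exactly one $H$-minimizer spans $\Gamma$.
\item[(d)] For a dense set of $H\in(-1,1)$, exactly one $H$-domain spans $\Gamma$.
\end{enumerate}
If all the $E_H^-$ are smooth, and in particular if $n\le6$, the four statements are equivalent. In every dimension \textup{(a)}
implies that the $E_H^-$ are smooth. The hypersurfaces in \textup{(a)} are then the $\partial E_H^-$. They are contractible, they form
a real analytic foliation, and their mean curvature $u$ is a real analytic function on $\BHH$.
\end{thm}

\begin{proof}
\textbf{Step 1:} \emph{\textup{(a)} implies \textup{(d)} and the smoothness of $E_H^-$.}
Let $G_p$ be the spanning domain bounded by the hypersurface through $p$, and let $u(p)$ be its mean curvature. Any two of these
domains meet, and so do their exteriors. Since the boundaries are connected and disjoint, of two distinct domains one
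contains the closure of the other. By Lemma \ref{order}, and because the boundaries are not compact,
\begin{equation}\label{mono}
u(p)<u(q)\quad\Longrightarrow\quad\ov{G_p}\subset G_q .
\end{equation}

Let $E$ be any spanning $H$-domain. We claim that $u\le H$ on $\ov E$. Suppose that $q_0\in\ov E$ and $u(q_0)>H$. By Lemma
\ref{order}, $Y=\ov E\setminus G_{q_0}$ is compact. The sets $Y\setminus G_q$, $q\in Y$, are nested, compact and nonempty, so
they have a common point $p$. Then $G_q\subset G_p$ for all $q\in Y$. Hence $E\subset G_p$, the two boundaries touch at $p$, and
$u(p)\ge u(q_0)>H$. This contradicts Lemma \ref{max}.

In the same way $u\ge H$ on $\ov{E^*}$, and so $\partial E\subset\{u=H\}$. If this level set is a single hypersurface
$\partial G_p$, then $E=G_p$. If it contains two, then by \eqref{mono} it contains the open region between them. That can happen
for only countably many $H$, which proves (d).

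Now let $p\in\partial E_H^-$. For $H'<H$ we have $E^-_{H'}\subset\{u<H\}\subset G_p$. By \eqref{left}, $E_H^-\subset G_p$. So $p$
is a regular point by Lemma \ref{max}.

\medskip\noindent\textbf{Step 2:} \emph{If the $E_H^-$ are smooth, \textup{(d)} implies \textup{(c)}.}
Suppose that $E^-_{H_0}\ne E^+_{H_0}$, and fix $q\in E^+_{H_0}\setminus\ov{E^-_{H_0}}$. Let $(h(s),v(s))$ be the arc through
$E^-_{H_0}$. By \eqref{left} and Lemma \ref{geom}(ii), it contains $E_H^-$ for all $H$ slightly below $H_0$. So the analytic
function $h-H_0$ takes negative values arbitrarily near $s=0$, and it vanishes there to finite order.

If the order is even, every $H$ slightly below $H_0$ is attained twice on the arc. If it is odd, then for every $H$ slightly
above $H_0$ the arc contains an $H$-domain that misses $q$, whereas $q\in E_H^+$. In both cases uniqueness fails on an
interval, contrary to (d).

\medskip\noindent\textbf{Step 3:} \emph{If the $E_H^-$ are smooth, \textup{(c)} implies \textup{(a)} and \textup{(b)}.}
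Theorem \ref{general} and Lemma \ref{geom}(i) give (a), with exactly one hypersurface for each $H$. The argument of Step 1 then gives
(b). Since (b) trivially implies (d), the equivalence is proved.

\medskip\noindent\textbf{Step 4:} \emph{The foliation is analytic.}
Consider the arc through a leaf $\Sigma$ of mean curvature $H_0$. By (b) it consists of leaves and $h$ is injective, so we may
take $h$ increasing. Then $v(s)$ increases with $s$. The function $f=v'(0)$ satisfies $f\ge0$ and $Lf=-nh'(0)\le0$. It does not vanish
identically, because $(h'(0),f)\ne0$. Hence $f>0$.

Extend $h$ and $v$ holomorphically to small complex $s$. As a function of $(x,s)$, $v$ is $C^{2,\alpha}$ and solves
$n\mathcal H(v)-\Delta_sv=nh(s)$. For small $|s|$ this is an analytic elliptic system for the real and imaginary parts of $v$.
So $v$ is jointly analytic \cite{Mr}. Since $f>0$, the map
$$\Phi(x,s)=\exp_x\big(v(x,s)\nu(x)\big),\qquad s\in\BR,$$
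is an analytic local diffeomorphism along $\Sigma\times\{0\}$, and $u\circ\Phi=h(s)$. This gives analytic foliation charts and shows
that $u$ is analytic.

Finally, for a small interval $I$ the map $\Phi$ is a homeomorphism from $\Sigma\times I$ onto $u^{-1}(h(I))$. So $u:\BHH\to(-1,1)$ is a
fiber bundle, and its fibers are contractible.
\end{proof}

\begin{cor}\label{cor}
Let $\Omega^-$ be star shaped with connected Lipschitz boundary, which may contain radial segments. Then \textup{(a)--(d)} hold
in every dimension, and $u:\BHH\to(-1,1)$ is a real analytic function with $0<|\nabla u|\le1-u^2$.
\end{cor}

\begin{proof}
Theorem \ref{star} and Lemma \ref{geom}(i) give (a) and the upper bound. If $\nabla u$ vanishes at a point of a leaf $\Sigma$, then
$h'(0)=0$ in Step 4, and $f$ is a bounded positive Jacobi field. By Lemma \ref{geom}(iii), the positive Jacobi field
$\langle X,\nu\rangle$ is a multiple of $f$, so it is bounded. Then $\varphi_s(\Sigma)$ moves with bounded normal speed and stays at finite distance
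from $\Sigma$. This forces $\varphi_s(\Gamma)=\Gamma$ for all $s$, which is impossible since $0\in\Omega^-$.
\end{proof}

\section{Final Remarks}

The Lipschitz bound for $\artanh u$ is sharp. When $\Omega^-$ is a round ball $D$, we have $\artanh u=r_D$.

The regularity hypothesis in Theorem \ref{lip} cannot be dropped. For the domain of Theorem \ref{example}, statement (a) holds
by Theorem \ref{star}, while (b) and (c) fail at $H=0$.

Theorem \ref{lip} also gives a topological obstruction. By the proof of Lemma \ref{geom}, a leaf together with $\Gamma$ is a compact
manifold with boundary $\Gamma$. Since the leaf is contractible, $\Gamma$ is a homology sphere. So if $n\le6$ and a connected
Lipschitz $\Gamma$ is not a homology sphere, then it spans two minimizers for some $H$, and two $H$-hypersurfaces for all $H$ in
some interval.

Two questions are not settled here. For $n\ge7$ we obtain a foliation from uniqueness only when the minimizers are known to be
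smooth, as they are for star shaped domains. We also do not decide Thurston's conjecture that every almost-Fuchsian
$3$-manifold has a CMC foliation; see \cite{CMS}.

\end{document}
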